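\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\h}{\mathcal{H}}

\title{\bf A depth-first proof of an Erd\H{o}s--Gallai type theorem
for uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davoodi, Gy\H{o}ri, Methuku and Tompkins \cite{DGMT} showed that an
$r$-uniform hypergraph with more edges than vertices has a Berge path of
length $r+1$. This was the last open case of the hypergraph
Erd\H{o}s--Gallai theorem of Gy\H{o}ri, Katona and Lemons \cite{GKL}.
We give a short proof from first principles. It consists of one
depth-first search, which always prefers an edge with the fewest unvisited
vertices. The same search gives the stronger, rooted form of the theorem.
\end{abstract}

Throughout, $\h$ is a finite hypergraph without repeated edges, with $n$
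vertices and $e(\h)$ edges. It is \emph{$r$-uniform} if each edge has exactly
$r$ vertices, and we assume $r\ge2$. The \emph{incidence graph} of $\h$ has
the vertices and the edges of $\h$ as its nodes, and joins each edge to the
vertices it contains. Connectivity and components of $\h$ refer to this graph.

A \emph{Berge path} of length $k$ is a sequence $v_1,e_1,v_2,\dots,e_k,v_{k+1}$
of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$ for every
$i$. A \emph{Berge cycle} of length $k$ is defined in the same way, except
that $v_{k+1}=v_1$. Its vertices are $v_1,\dots,v_k$, although its edges may
contain others.

Erd\H{o}s and Gallai \cite{EG} proved that a graph on $n$ vertices with more
than $(k-1)n/2$ edges has a path of length $k$. The following extension covers
Berge paths of every length $k>2$ other than $r+1$.

\begin{theorem}[Gy\H{o}ri--Katona--Lemons, \cite{GKL}]
Suppose that the $r$-uniform hypergraph $\h$ has no Berge path of length $k$.
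Then
\[
e(\h)\le\frac nk\binom kr \ \text{ for } k>r+1>3,
\qquad
e(\h)\le\frac{(k-1)n}{r+1} \ \text{ for } r\ge k>2.
\]
\end{theorem}

They conjectured that the first bound remains true for $k=r+1$. This is the
result that we reprove.

\begin{theorem}[Davoodi--Gy\H{o}ri--Methuku--Tompkins, \cite{DGMT}]
\label{main}
Every $r$-uniform hypergraph $\h$ with $e(\h)>n$ has a Berge path of length
$r+1$.
\end{theorem}

Disjoint copies of the complete $r$-uniform hypergraph on $r+1$ vertices show
that the hypothesis cannot be weakened to $e(\h)\ge n$.

The proof in \cite{DGMT} is a double induction on $r$ and $n$. It disposes of
cut vertices and then shrinks the edges one at a time, keeping them distinct
and the hypergraph connected. Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins
and Zamora \cite{EGMSTZ} gave a second proof, as a consequence of their
theorem on long Berge cycles, and theirs is the closest to the one below. The
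part of it that Theorem~\ref{main} requires uses induction to secure Hall's
condition, applies Hall's theorem to assign edges to vertices, maximizes the
length of a path over all such assignments, and rotates that path. More
recently, Cheng, Gerbner, Hama Karim, Miao and Zhou \cite{CGHMZ} found the
exact extremal number for every $n$; their proof uses Theorem~\ref{main}.

Our argument needs no induction, no matching and no longest path. It yields
the following stronger statement directly.

\begin{theorem}\label{strong}
Let $v$ be any vertex of a connected $r$-uniform hypergraph $\h$ with
$e(\h)\ge n$. Then there are a Berge path $v=v_1,e_1,\dots,e_{k-1},v_k$ and an
edge $f$ not on this path such that $f$ contains $v_k$ and some $v_i$ with
$1\le i\le k-r$.
\end{theorem}

If $k\ge r+2$ here, then a Berge path of length $r+1$ starts at $v$. Otherwise
$k=r+1$ and $i=1$, so $f$ closes a Berge cycle of length $r+1$ through $v$.
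This alternative is the rooted theorem \cite[Theorem~4]{DGMT}. In both cases
$f$ closes a Berge cycle of length at least $r+1$, so we also recover the
bound $e(\h)\le n-1$ of \cite{EGMSTZ} for hypergraphs without such cycles.

To deduce Theorem~\ref{main}, pass to a component with more edges than
vertices. It has at least $r+2$ vertices, because $\binom mr\le m$ for
$m\le r+1$. By the alternative above, we may assume that it contains a Berge
cycle of length $r+1$. By connectivity, some edge $h$ contains both a vertex
of the cycle and a vertex $x$ not on the cycle. Write the cycle as
$v_1,e_1,\dots,v_{r+1},e_{r+1},v_1$ with $v_1\in h$, taking $e_{r+1}=h$ if $h$
is one of its edges. Then $x,h,v_1,e_1,\dots,e_r,v_{r+1}$ is a Berge path of
length $r+1$.

To prove Theorem~\ref{strong}, we run a \emph{depth-first search} of the
incidence graph from $v$. The search maintains a path, which initially
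consists of $v$ alone; a node is \emph{visited} once it has been put on the
path. If the last node of the path has an unvisited neighbor, one such
neighbor is appended. Otherwise the last node is removed. The search stops
when the path is empty. By then every neighbor of a visited node has been
visited, so in a connected hypergraph every node is visited.

\begin{lemma}\label{search}
Let $\h$ be connected with $e(\h)\ge n$. In any depth-first search from a
vertex $v$, the following hold.
\begin{enumerate}
\item[\rm(a)] When an edge is appended, all of its visited vertices lie on the
path.
\item[\rm(b)] Some edge has no unvisited vertex when it is appended.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex leaves the path only after every edge containing it has been visited.
This gives (a). If an edge has an unvisited vertex when it is appended, then
the very next step appends such a vertex. Only $n-1$ vertices are appended
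after $v$, so this happens for at most $n-1$ edges. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Search from $v$ according to the following rule.
\begin{quote}
\emph{When appending an edge, choose among the available edges one with the
fewest unvisited vertices.}
\end{quote}
Let $v=v_1,e_1,\dots,v_k,e_k$ be the path just after an edge $e_k$ as in
Lemma~\ref{search}(b) is appended. By Lemma~\ref{search}(a) we have
$e_k\subseteq\{v_1,\dots,v_k\}$. Let $L=\{v_{k-r+1},\dots,v_k\}$ consist of
the last $r$ vertices of the path. If $e_k\ne L$, then $e_k$ contains some
$v_i$ with $i\le k-r$, and we take $f=e_k$.

Suppose that $e_k=L$, so that $v_{k-1}\in e_k$. When the search moved from
$v_{k-1}$ to $e_{k-1}$, the edge $e_k$ was also available, and $v_k$ was its
only unvisited vertex. By the rule, $v_k$ was also the only unvisited vertex
of $e_{k-1}$. Lemma~\ref{search}(a) therefore gives
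$e_{k-1}\subseteq\{v_1,\dots,v_k\}$. Since $e_{k-1}\ne e_k=L$, the edge
$e_{k-1}$ contains some $v_i$ with $i\le k-r$. The Berge path
$v_1,e_1,\dots,v_{k-1},e_k,v_k$ and the edge $f=e_{k-1}$ are as required.
\end{proof}

\section*{Acknowledgment}
The idea of proving a rooted statement, and of opening a cycle of length $r+1$
to obtain the path, comes from \cite{DGMT}. The final exchange of $e_{k-1}$
and $e_k$ is the simplest case of the rotation in
\cite[Section~4, Case~1]{EGMSTZ}; a similar exchange appears in
\cite[Lemma~2.1]{CGHMZ}. Lemma~\ref{search}(a) is the basic property of
depth-first search \cite{Tarjan}, and using this search to find long paths is
a familiar technique, see for example \cite{KS}. The contribution of this note
is to combine the count in Lemma~\ref{search}(b) with the rule for choosing
edges. Together they replace the inductions and the matching argument of the
earlier proofs.

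\end{document}
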